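\documentclass[journal,a4paper,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm,booktabs,enumitem,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\CN}{\mathcal{CN}}
\newcommand{\cE}{\mathcal E}
\newcommand{\ju}{\mathrm j}
\newcommand{\He}{{\mathsf H}}
\newcommand{\Real}{\operatorname{Re}}
\newcommand{\Imag}{\operatorname{Im}}

\title{A Short Proof of the Exact Degrees of Freedom of Spatially Sparse MIMO Channels Without Prior CSI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Xiong, Zhao, Liu, Jin, and Zhang on the degrees of freedom (DoF) of a $K$-path channel between two nonuniform linear arrays. The path directions and gains change independently every $T$ channel uses, and neither terminal has prior channel state information (CSI). For $N_r\ge K+1$ receive antennas, $N_t\ge\max\{K,2\}$ transmit antennas, and $T\ge K$, the theorem states that
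\[
 {\rm DoF}=\begin{cases}1-\frac1T,&K=1,\\[2pt] K\big(1-\frac{3}{2T}\big),&K\ge2.\end{cases}
\]
Both halves of our proof rest on one inequality, obtained by integration by parts, for the information that a noisy function carries about one of its roots. The root is an arrival direction in the achievability part and a departure direction in the converse. The argument needs no information dimension, zero counting, covering numbers, or partition of the input into scales. It also determines the capacity to within a bounded gap, except when $K=T\le2$, where the gap we obtain is double-logarithmic.
\end{abstract}

\section{Introduction}
\subsection{Background and Related Works}
A receiver without prior CSI has to separate the data from the channel using a single observation of both. At high signal-to-noise ratio (SNR) $\rho$, the cost of doing so shows up in the DoF, that is, in the coefficient of $\log\rho$ in the capacity. Zheng and Tse computed this coefficient for multiple-input multiple-output (MIMO) channels with independent Rayleigh block fading~\cite{ZhengTse}. Ngo, Yang, and Guillaud extended their formula to all fading matrices of finite power and finite differential entropy~\cite{NgoMIMO}. A matrix generated by a few propagation paths typically has no density, and so falls outside these results.

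Xiong \emph{et al.}~\cite{Xiong} settled the sparse case for linear arrays, and theirs is the only earlier proof known to us. For achievability, they compute two Jacobian ranks and convert them to a rate through R\'enyi information dimension. For the converse, they let a genie separate the paths and control two entropies by the second singular value of the input. The conditional entropy is estimated from preimage volumes, using a uniform zero count and the Tur\'an--Nazarov inequality. The output entropy is estimated by covering a tube around the rank-1 matrices. A two-dimensional grid of input scales and a power truncation then extend the estimates to all inputs.

We keep four ideas from~\cite{Xiong}: the Gaussian input on $K$ antennas, the pathwise genie, the role of the second singular value, and a compactness argument for a Wronskian. What we need about them is proved here. Our output entropy bound uses the Gamma-type auxiliary density of Lapidoth and Moser~\cite{LapidothMoser}. Describing the other received vectors relative to a first one follows Ngo, Yang, and Guillaud~\cite{NgoMAC}. Bounding mutual information from below by a trial posterior is the variational method of Barber and Agakov~\cite{BarberAgakov}. Finding directions as roots of a function built from the data is the principle of subspace estimation~\cite{Pisarenko,Schmidt}. Finally, Koliander \emph{et al.} used subharmonicity to bound logarithmic integrals in noncoherent capacity problems~\cite{Koliander}.

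\subsection{Contributions of this Paper}
The contributions concern the method of proof and the size of the remainder.
\begin{enumerate}
 \item We prove an inequality for noisy roots (Lemma~\ref{lem:root}). Its trial posterior is normalized by one integration by parts, so the roots never have to be counted or separated.
 \item We derive achievability and the converse from this inequality, for all $K\ge1$ at once. The converse is linear in two logarithmic moments of the input, and therefore applies directly to every input distribution.
 \item We improve the $o(\log\rho)$ remainder of~\cite{Xiong} to $O(1)$, or to $O(\log\log\rho)$ when $K=T\le2$. The directional densities need only be bounded above.
\end{enumerate}
Beyond elementary linear algebra and the basic properties of entropy, the only result we quote is the classical Poisson--Jensen inequality, stated in~\eqref{eq:pj}.

Section~\ref{sec:model} states the model and the theorem. Sections~\ref{sec:ach} and~\ref{sec:conv} give the lower and upper bounds. Section~\ref{sec:disc} compares the argument with that of~\cite{Xiong}, and Section~\ref{sec:concl} concludes. The appendices contain the deferred proofs.

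\subsection*{Notations}
Vectors and matrices are set in bold, and $(\cdot)^\He$ is the conjugate transpose. We write $\|\cdot\|_2$ and $\|\cdot\|_F$ for the Euclidean and Frobenius norms, and $H$, $h$, and $I$ for entropy, differential entropy, and mutual information, all in nats. The letters $C$ and $c$ stand for finite positive constants that may change from line to line. They depend only on the model in Assumption~\ref{ass:model}, never on $\rho$, the input matrix, or its distribution.

\section{Channel Model and the Main Result}\label{sec:model}
For $\nu\in\{r,t\}$, the array with real element positions $x_{\nu,1},\ldots,x_{\nu,N_\nu}$ has the unit-norm column steering vector
\[
 \bm a_\nu(u)=N_\nu^{-1/2}\big(e^{\ju2\pi x_{\nu,n}u}\big)_{n=1}^{N_\nu}.
\]
Path $k$ has gain $\alpha_k$, arrival direction cosine $u_k$, and departure direction cosine $v_k$. Let $\bm A_r$ and $\bm A_t$ have columns $\bm a_r(u_k)$ and $\bm a_t(v_k)$, and put $\bm D=\operatorname{diag}(\alpha_1,\ldots,\alpha_K)$. One block of the channel is
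\begin{equation}\label{eq:channel}
 \bm Y=\sqrt\rho\,\bm H\bm X+\bm N,\qquad
 \bm H=\sum_{k=1}^K\alpha_k\bm a_r(u_k)\bm a_t(v_k)^\He=\bm A_r\bm D\bm A_t^\He .
\end{equation}
Here $\bm X\in\C^{N_t\times T}$, and $\bm N$ has independent $\CN(0,1)$ entries. The input, the path parameters, and the noise are mutually independent.

\begin{assumption}[Sparse linear-array model]\label{ass:model}\mbox{}
\begin{enumerate}[label=(U\arabic*),leftmargin=*]
 \item Within each array, the positions are fixed and distinct. The $2K$ directions are independent, and each has a density on $[-1,1]$ bounded by $f_{\max}<\infty$.
 \item The gains are independent $\CN(0,\sigma_\alpha^2)$ variables with $0<\sigma_\alpha^2<\infty$, independent of the directions.
 \item $N_r\ge K+1$, $N_t\ge\max\{K,2\}$, and $T\ge K$.
\end{enumerate}
\end{assumption}

This includes the model of~\cite{Xiong}, where each density is also continuous and bounded away from zero on an interval that supports it. Moving the origin of an array rotates each gain by a phase determined by the directions, which preserves (U2). As in~\cite{Xiong}, we may thus take $x_{r,1}=x_{t,1}=0$. Different blocks have independent path parameters and noise, so the capacity per channel use is
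\[
 C_{\rm blind}(\rho)=\frac1T\sup\big\{I(\bm X;\bm Y):\ \E\|\bm X\|_F^2\le T\big\}.
\]

\subsection{Main Result and Interpretation}
Set $D_\star=T-1$ if $K=1$, and $D_\star=KT-3K/2$ if $K\ge2$.

\begin{theorem}[DoF with explicit remainders]\label{thm:main}
Under Assumption~\ref{ass:model}, for all $\rho\ge3$,
\begin{equation}\label{eq:main}
 D_\star\log\rho-C\le T\,C_{\rm blind}(\rho)\le D_\star\log\rho+(2K-1)\log\log\rho+C.
\end{equation}
The $\log\log\rho$ term can be omitted unless $K=T\le2$. In particular,
\begin{equation}\label{eq:dof}
 \lim_{\rho\to\infty}\frac{C_{\rm blind}(\rho)}{\log\rho}
 =\begin{cases}1-\frac1T,&K=1,\\[2pt] K\big(1-\frac3{2T}\big),&K\ge2.\end{cases}
\end{equation}
\end{theorem}
\begin{IEEEproof}
Combine Propositions~\ref{prop:ach} and~\ref{prop:conv} below.
\end{IEEEproof}

Equation~\eqref{eq:dof} is Theorem~1 of~\cite{Xiong}. Compared with the coherent value $KT\log\rho$ per block, each path loses $\log\rho$ for its gain and $\frac12\log\rho$ for its departure direction. When $K=1$, one transmit antenna suffices, and the second loss disappears.

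\section{Achievability via Noisy Roots}\label{sec:ach}
\subsection{Proof Architecture}
Let the first $K$ rows of $\bm X$ form a matrix $\bm S$ of independent $\CN(0,1/K)$ entries, and let the other rows be zero. Then $\E\|\bm X\|_F^2=T$ and
\[
 \bm Y=\sqrt\rho\,\bm H_1(\bm\theta)\bm S+\bm N,
\]
where $\bm H_1$ consists of the first $K$ columns of $\bm H$, and $\bm\theta\in\R^m$ lists the real parameters on which they depend. For $K\ge2$ these are all the $u_k,v_k,\Real\alpha_k,\Imag\alpha_k$, so $m=4K$. For $K=1$ we leave out $v_1$, because $x_{t,1}=0$, so $m=3$. In both cases $D_\star=KT+K/2-m/2$. The $u_k$ are independent coordinates of $\bm\theta$, and hence
\begin{align}
 I(\bm X;\bm Y)&=h(\bm Y\mid\bm\theta)+I(\bm\theta;\bm Y)-h(\bm Y\mid\bm X)\nonumber\\
 &\ge h(\bm Y\mid\bm\theta)+\sum_{k=1}^KI(u_k;\bm Y)-h(\bm Y\mid\bm X).\label{eq:split}
\end{align}
The three terms will contribute $KT$, $K/2$, and $-m/2$ to the pre-log. We first state two lemmas, both of which are used again in the converse.

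\subsection{Logarithmic Moments of Exponential Polynomials}
Let $\Lambda$ be the finite set of numbers $2\pi(\pm x\pm x')$, where $x$ and $x'$ range over all element positions. Let $\cE$ be the space of functions
\[
 p(t)=\sum_{\lambda\in\Lambda}c_\lambda e^{\ju\lambda t},\quad c_\lambda\in\C,
 \qquad\text{with norm}\quad \|p\|=\sum_{\lambda\in\Lambda}|c_\lambda|.
\]
The norm is well defined because distinct exponentials are linearly independent on every interval. On the real line, $|p|\le\|p\|$ and $|p'|,|p''|\le C\|p\|$. Since $0$ is a position, $\cE$ contains the steering entries, their conjugates and derivatives, and the product of any two of these.

\begin{lemma}[Logarithmic moments]\label{lem:log}\mbox{}
\begin{enumerate}[label=(\alph*)]
 \item If $u$ is one of the $2K$ directions, then $\E\log|p(u)|\ge\log\|p\|-C$ for every nonzero $p\in\cE$.
 \item Let $p$ be a nonzero linear combination of the functions $e^{\ju(\lambda_1t_1+\cdots+\lambda_Kt_K)}$ with $\lambda_i\in\Lambda$. Then $\E\log|p(u_1,\ldots,u_K)|$ and $\E\log|p(v_1,\ldots,v_K)|$ are finite.
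\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:log}.
\end{IEEEproof}

\subsection{From a Noisy Root to Mutual Information}
If a function crosses zero with slope of order $s$ and is known up to an error of order one, the crossing is located to within about $1/s$. The next lemma expresses this in nats. It assumes no independence among the random objects involved.

\begin{lemma}[Noisy-root inequality]\label{lem:root}
Let $u$ be one of the $2K$ directions, let $\bm y$ be any observation, and let $s\ge0$ be deterministic. Suppose that $F\in\cE$ is a measurable function of $\bm y$ and that $F=sP+R$, where the random functions $P,R\in\cE$ satisfy
\[
 P(u)=0,\qquad \E\|P\|+\E\|R\|\le B,\qquad \E\log|P'(u)|\ge-B.
\]
Then
\[
 I(u;\bm y)\ge\tfrac12\log(1+s^2)-C_B,
\]
where $C_B$ depends only on $B$ and the model.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:root}.
\end{IEEEproof}

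\subsection{The Rate of the Gaussian Input}
Take the leading $(K+1)\times K$ block of the noiseless output and append the first $K+1$ entries of $\bm a_r(t)$ as a last column. The determinant vanishes at every $t=u_k$. The receiver can form a noisy version of this determinant, so Lemma~\ref{lem:root} bounds the middle term of~\eqref{eq:split}.

\begin{proposition}[Achievability]\label{prop:ach}
For the Gaussian input above and $\rho\ge3$,
\begin{subequations}
\begin{align}
 h(\bm Y\mid\bm\theta)&\ge KT\log\rho-C,\label{eq:a1}\\
 I(u_k;\bm Y)&\ge\tfrac12\log\rho-C,\qquad k=1,\ldots,K,\label{eq:a2}\\
 h(\bm Y\mid\bm X)&\le\tfrac m2\log\rho+C.\label{eq:a3}
\end{align}
\end{subequations}
By~\eqref{eq:split}, it follows that $I(\bm X;\bm Y)\ge D_\star\log\rho-C$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

\section{Converse via Logarithmic Moments}\label{sec:conv}
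\subsection{Reduction to Separate Paths}
Let $\bm X$ be any admissible input, whose distribution may depend on $\rho$, and put $\bm W=\sqrt{K\rho}\,\bm X$. The pathwise genie of~\cite{Xiong} supplies the $K\times T$ matrix $\bm Z$ with rows
\begin{equation}\label{eq:genie}
 \bm z_k=\alpha_k\bm a_t(v_k)^\He\bm W+\bm n_k,\qquad k=1,\ldots,K,
\end{equation}
where the $\bm n_k$ are new independent $\CN(\bm0,\bm I_T)$ row vectors. Since $\|\bm A_r\|_F^2=K$, the matrix $\bm I-K^{-1}\bm A_r\bm A_r^\He$ is positive semidefinite. Given the input and the path parameters,
\[
 K^{-1/2}\bm A_r\bm Z+(\bm I-K^{-1}\bm A_r\bm A_r^\He)^{1/2}\bm N
\]
is $\sqrt\rho\,\bm H\bm X$ plus white Gaussian noise of unit variance. It therefore has the same joint law with $\bm X$ as $\bm Y$ does. As $(\bm A_r,\bm N)$ is independent of $(\bm X,\bm Z)$, data processing gives
\begin{equation}\label{eq:dp}
 I(\bm X;\bm Y)\le I(\bm X;\bm Z)=h(\bm Z)-h(\bm Z\mid\bm X).
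\end{equation}

\subsection{Three Estimates for a Fixed Input}
Write $\sigma_1\ge\sigma_2\ge\cdots$ for the singular values of $\bm W$, padded with zeros, and put $\ell_i=\log(1+\sigma_i^2)$. For $k\ge2$, let $d_k$ be the distance from $\bm z_k$ to the complex line spanned by $\bm z_1$.

\begin{lemma}[Fixed-input estimates]\label{lem:fixed}
For every deterministic $\bm W\in\C^{N_t\times T}$ in~\eqref{eq:genie},
\begin{subequations}
\begin{align}
 \E\log\|\bm z_k\|_2^2&\le\ell_1+C,&&1\le k\le K,\label{eq:f1}\\
 \E\log d_k^2&\le\ell_2+C,&&2\le k\le K,\label{eq:f2}\\
 h(\bm z_k)&\ge\ell_1+\tfrac12\ell_2-C,&&1\le k\le K.\label{eq:f3}
\end{align}
\end{subequations}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:fixed}.
\end{IEEEproof}

The term $\frac12\ell_2$ in~\eqref{eq:f3} is the second use of Lemma~\ref{lem:root}. Eliminating the gain between two coordinates of $\bm z_k$ leaves an equation with root $v_k$ and slope of order $\sigma_2$.

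\subsection{Averaging over the Input}
To pass from~\eqref{eq:f1} and~\eqref{eq:f2} to $h(\bm Z)$, we need an entropy bound that is linear in a logarithmic moment. The following one is the duality bound of~\cite{LapidothMoser}; see also~\cite[Lemma~4]{NgoMAC}.

\begin{lemma}[Entropy from a logarithmic moment]\label{lem:gamma}
Let $\bm w\in\C^n$ have finite second moment and finite differential entropy. For $\beta>0$ and $0<\epsilon\le1$,
\[
 h(\bm w)\le(n-\epsilon)\,\E\log\|\bm w\|_2^2+\epsilon\log\beta+\log\frac1\epsilon+\frac{\E\|\bm w\|_2^2}{\beta}+n\log\pi .
\]
\end{lemma}
\begin{IEEEproof}
In polar coordinates, the integral of $\|\bm w\|_2^{2(\epsilon-n)}e^{-\|\bm w\|_2^2/\beta}$ over $\C^n$ is $\pi^n\beta^\epsilon\Gamma(\epsilon)/(n-1)!\le\pi^n\beta^\epsilon/\epsilon$. Normalize this function to a density $q$ and use $h(\bm w)\le-\E\log q(\bm w)$.
\end{IEEEproof}

Up to the terms in $\epsilon$, the first row of $\bm Z$ now has entropy at most $T\,\E\ell_1$, and each later row adds at most $\E\ell_1+(T-1)\E\ell_2$. Subtracting~\eqref{eq:f3} for every row leads to the upper bound.

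\begin{proposition}[Converse]\label{prop:conv}
For $\rho\ge3$ and every input with $\E\|\bm X\|_F^2\le T$,
\[
 I(\bm X;\bm Y)\le D_\star\log\rho+(2K-1)\log\log\rho+C.
\]
The $\log\log\rho$ term can be omitted unless $K=T\le2$.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

\section{Discussions}\label{sec:disc}
\subsection{Comparison with the Original Proof}
Table~\ref{tab:cmp} matches the steps of the two proofs. Most of the saving has two sources. First, Lemma~\ref{lem:root} asks only for the mean of $\log|P'(u)|$. Directions at which the slope is small are paid for in that mean and need not be removed. Second, a covering bound depends on the largest $\sigma_2$ in the support of the input, which is why the input must be sorted by scale before it is used. Lemma~\ref{lem:gamma} gives a bound in terms of $\E\ell_1$ and $\E\ell_2$, the same averages that appear in the conditional entropy.

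\begin{table}[ht]
\centering
\caption{Corresponding steps of the two proofs}\label{tab:cmp}
\begin{tabular}{@{}p{0.17\textwidth}p{0.47\textwidth}p{0.27\textwidth}@{}}
\toprule
Step & Xiong \emph{et al.}~\cite{Xiong} & This paper\\
\midrule
Achievability & Jacobian ranks, constant-rank charts, information dimension & Chain rule, Lemmas~\ref{lem:log} and~\ref{lem:root}\\
Bound on $h(\bm Z\mid\bm X)$ & Zero count, Tur\'an--Nazarov inequality, area formula, good sets & Lemmas~\ref{lem:log} and~\ref{lem:root} again\\
Bound on $h(\bm Z)$ & Tubular coordinates, covering numbers, gain truncation & Lagrange's identity, Lemma~\ref{lem:gamma}\\
Arbitrary inputs & Grid of scales, passage from peak to average power & Jensen's inequality\\
$K=1$ & Second genie and the known scalar block-fading converse & Covered by the same argument\\
\bottomrule
\end{tabular}
\end{table}

\subsection{The Two Exceptional Cases}
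For $K=T=1$, the double-logarithmic term in~\eqref{eq:main} is necessary. The link between the first antennas of the two arrays is then a memoryless Rayleigh channel, whose capacity is $\log\log\rho+O(1)$~\cite{LapidothMoser}. For $K=T=2$, we do not decide whether such a term is needed. This has no effect on~\eqref{eq:dof}.

\section{Conclusion}\label{sec:concl}
We have reproved the DoF theorem of~\cite{Xiong} over its full parameter range, with a smaller remainder and weaker conditions on the directions. Arrival and departure directions are both roots of exponential polynomials observed in noise, and one inequality measures the information in either. The rest of the proof consists of the chain rule and moment estimates.

\appendices
\section{Exponential Polynomials and Their Roots}
\subsection{Proof of Lemma~\ref{lem:log}}\label{app:log}
\begin{IEEEproof}
We use the Poisson--Jensen inequality~\cite[Ch.~II, Sec.~4]{Garnett}: if $g\not\equiv0$ is bounded and analytic in the upper half-plane and continuous up to the real line, then
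\begin{equation}\label{eq:pj}
 \log|g(x+\ju)|\le\frac1\pi\int_\R\frac{\log|g(t)|}{1+(t-x)^2}\,dt,\qquad x\in\R.
\end{equation}

(a) Scale $p$ so that $\|p\|=1$, and put $g(z)=e^{-\ju z\min\Lambda}p(z)$. The frequencies of $g$ are nonnegative, so $|g|\le1$ on the closed upper half-plane. Also $|g|=|p|$ on $\R$. The map $p\mapsto\max_{|x|\le1}|g(x+\ju)|$ is a norm on the finite-dimensional space $\cE$. By equivalence of norms, $|g(x+\ju)|\ge c$ for some $x\in[-1,1]$. Since $\log|p|\le0$ on $\R$ and $1+(t-x)^2\le5$ for $|t|\le1$, inequality~\eqref{eq:pj} yields
\[
 \E\log|p(u)|\ge f_{\max}\int_{-1}^1\log|p(t)|\,dt\ge5\pi f_{\max}\log c .
\]

(b) The function $\log|p|$ is bounded above, so we may integrate one variable at a time. Write $p=\sum_\lambda p_\lambda(t_1,\ldots,t_{K-1})e^{\ju\lambda t_K}$ and choose $\lambda$ with $p_\lambda\not\equiv0$. Independence and part (a) give
\[
 \E\log|p(u_1,\ldots,u_K)|\ge\E\log|p_\lambda(u_1,\ldots,u_{K-1})|-C.
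\]
After $K$ such steps the function is a nonzero constant. The same argument applies to the $v_k$.
\end{IEEEproof}

\subsection{Proof of Lemma~\ref{lem:root}}\label{app:root}
\begin{IEEEproof}
Mutual information is nonnegative, so it suffices to show that $I(u;\bm y)\ge\log s-C_B$ for $s\ge1$. Define the weight
\[
 \phi(t)=\frac{1+|F'(t)|^2}{1+|F(t)|^2},\qquad -1\le t\le1.
\]
Once normalized, it is a density $q(t\mid\bm y)$ determined by $\bm y$. From $h(u\mid\bm y)\le-\E\log q(u\mid\bm y)$ and $h(u)\ge-\log f_{\max}$, we get
\begin{equation}\label{eq:var}
 I(u;\bm y)\ge\E\log\phi(u)-\E\log\int_{-1}^1\phi(t)\,dt-\log f_{\max}.
\end{equation}

\emph{The weight at the root is of order $s^2$.} We have $F(u)=R(u)$. By the Cauchy--Schwarz inequality, $s^2|P'|^2=|F'-R'|^2\le(1+|F'|^2)(1+|R'|^2)$. Therefore
\[
 \phi(u)\ge\frac{s^2|P'(u)|^2}{(1+|R(u)|^2)(1+|R'(u)|^2)}\ge\frac{s^2|P'(u)|^2}{(1+C\|R\|)^4},
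\]
and Jensen's inequality gives $\E\log\phi(u)\ge2\log s-2B-4\log(1+CB)$.

\emph{The total weight is at most of order $s$.} For $g=\Real F$ and for $g=\Imag F$, integration by parts gives
\[
 \int_{-1}^1\frac{(g')^2}{1+g^2}\,dt=\Big[g'\arctan g\Big]_{-1}^1-\int_{-1}^1g''\arctan g\,dt\le C\|F\|,
\]
because $|\arctan g|\le\pi/2$. The weight $\phi$ is at most $1$ plus the sum of these two integrands, so $\int_{-1}^1\phi\,dt\le2+C\|F\|$. Since $\E\|F\|\le sB$, Jensen's inequality gives $\E\log\int_{-1}^1\phi\,dt\le\log s+\log(2+CB)$.

Inserting the two estimates in~\eqref{eq:var} proves the lemma.
\end{IEEEproof}

\section{Achievability}
\subsection{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
\begin{IEEEproof}
Let $\bm M^\circ$ denote the leading $K\times K$ block of a matrix $\bm M$. By linear independence of distinct exponentials, the vectors formed by the first $n$ entries of $\bm a_\nu(t)$ span $\C^n$ as $t$ varies, for each $n\le N_\nu$. Thus $\det\bm A_r^\circ$ and $\det\bm A_t^\circ$ are nonzero functions of the directions, and
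\begin{equation}\label{eq:dets}
 \E\log|\det\bm M|\ \text{ is finite for }\ \bm M=\bm A_r^\circ,\ \bm A_t^\circ,\ \bm D,\ \bm S^\circ .
\end{equation}
For the first two matrices this is Lemma~\ref{lem:log}(b). For the last two, $|\det\bm M|^2$ is a product of Gamma variables, by Gram--Schmidt in the case of $\bm S^\circ$.

\emph{Proof of~\eqref{eq:a1}.} Given $\bm\theta$, the columns of $\bm Y$ are independent Gaussian vectors with covariance $\bm I+\frac\rho K\bm H_1\bm H_1^\He$. Since $\bm H_1^\He\bm H_1\succeq(\bm H^\circ)^\He\bm H^\circ$,
\[
 h(\bm Y\mid\bm\theta)\ge T\,\E\log\det\Big(\bm I_K+\frac\rho K\bm H_1^\He\bm H_1\Big)
 \ge KT\log\frac\rho K+2T\,\E\log|\det\bm H^\circ|.
\]
The last expectation is finite by~\eqref{eq:dets}, because $\bm H^\circ=\bm A_r^\circ\bm D(\bm A_t^\circ)^\He$.

\emph{Proof of~\eqref{eq:a2}.} Let $\bm b(t)$ consist of the first $K+1$ entries of $\bm a_r(t)$. Put $\bar{\bm A}=[\bm b(u_1),\ldots,\bm b(u_K)]$ and $\bm G=\bm D(\bm A_t^\circ)^\He\bm S^\circ$. The leading $(K+1)\times K$ blocks of $\bm Y$ and $\bm N$ satisfy $\bar{\bm Y}=\sqrt\rho\,\bar{\bm A}\bm G+\bar{\bm N}$. Define
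\begin{align*}
 F(t)&=\sqrt\rho\,\det[\rho^{-1/2}\bar{\bm Y},\bm b(t)]=\sqrt\rho\,\det[\bar{\bm A}\bm G+\rho^{-1/2}\bar{\bm N},\bm b(t)],\\
 P(t)&=\det[\bar{\bm A}\bm G,\bm b(t)]=\det\bm G\,\det[\bar{\bm A},\bm b(t)].
\end{align*}
Both lie in $\cE$, and $P(u_k)=0$ because a column is repeated. Expand $F$ by multilinearity in its first $K$ columns. The term without noise is $\sqrt\rho\,P$, and a term with $i\ge1$ noise columns carries the factor $\rho^{(1-i)/2}\le1$. The entries of $\bar{\bm A}\bm G$ and $\bar{\bm N}$ have finite moments of all orders and do not depend on $\rho$. Hence $R=F-\sqrt\rho\,P$ satisfies $\E\|P\|+\E\|R\|\le C$.

The slope at the root is
\[
 P'(u_k)=\det\bm G\,\det[\bm b(u_1),\ldots,\bm b(u_K),\bm b'(u_k)].
\]
The second determinant is a nonzero function of $(u_1,\ldots,u_K)$. Indeed, $\bm b(0)$ and $\bm b'(0)$ are linearly independent because the positions are distinct, and $K-1$ members of the spanning family $\{\bm b(t)\}$ complete them to a basis. By Lemma~\ref{lem:log}(b) and~\eqref{eq:dets}, $\E\log|P'(u_k)|\ge-C$. Lemma~\ref{lem:root} with $s=\sqrt\rho$ gives~\eqref{eq:a2}.

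\emph{Proof of~\eqref{eq:a3}.} Put $M=\lceil\sqrt\rho\rceil$ and round each coordinate to get $\hat{\bm\theta}=\lfloor M\bm\theta\rfloor/M$. Given $\lfloor\bm\theta\rfloor$, this vector takes at most $M^m$ values. The coordinates of $\bm\theta$ are bounded or Gaussian, so $H(\lfloor\bm\theta\rfloor)<\infty$ and $H(\hat{\bm\theta})\le\frac m2\log\rho+C$. The steering vectors are bounded and Lipschitz, and therefore
\[
 \sqrt\rho\,\|\bm H_1(\bm\theta)-\bm H_1(\hat{\bm\theta})\|_F\le C\Big(1+\sum_k|\alpha_k|\Big).
\]
Thus $\bm Y-\sqrt\rho\,\bm H_1(\hat{\bm\theta})\bm S$ has second moment at most $C$, and so has differential entropy at most $C$. It follows that
\[
 h(\bm Y\mid\bm X)\le H(\hat{\bm\theta})+h(\bm Y\mid\bm X,\hat{\bm\theta})
 \le H(\hat{\bm\theta})+h\big(\bm Y-\sqrt\rho\,\bm H_1(\hat{\bm\theta})\bm S\big)\le\tfrac m2\log\rho+C,
\]
which is~\eqref{eq:a3}.
\end{IEEEproof}

\section{Converse}
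\subsection{Proof of Lemma~\ref{lem:fixed}}\label{app:fixed}
\begin{IEEEproof}
Multiplying all rows $\bm z_k$ on the right by one unitary matrix preserves norms, distances, entropies, and the law of the noise. By the singular value decomposition, we may therefore assume that column $i$ of $\bm W$ is $\sigma_i\bm q_i$, where the $\bm q_i$ are unit vectors and $\bm q_1^\He\bm q_2=0$ if $\sigma_2>0$. The entries of $\bm z_k$ are then
\[
 z_{k,i}=\sigma_i\alpha_kp_i(v_k)+n_{k,i},\qquad p_i(v)=\bm a_t(v)^\He\bm q_i .
\]
Here $p_i\in\cE$ and $N_t^{-1/2}\le\|p_i\|\le1$. In particular, $\E|z_{k,i}|^2\le Ce^{\ell_i}$, and Jensen's inequality gives~\eqref{eq:f1}.

Given $v_k$, the entry $z_{k,1}$ is $\CN(0,\tau_k)$ with
\[
 \tau_k=1+\sigma_\alpha^2\sigma_1^2|p_1(v_k)|^2\ge c\,e^{\ell_1}|p_1(v_k)|^2 .
\]
Lemma~\ref{lem:log}(a) gives $\E\log\tau_k\ge\ell_1-C$. Moreover, $|z_{k,1}|^2/\tau_k$ is a standard exponential variable. Given $v_k$, the whole row $\bm z_k$ is Gaussian, and its covariance has determinant $1+\sigma_\alpha^2\|\bm a_t(v_k)^\He\bm W\|_2^2\ge\tau_k$. Consequently,
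\begin{equation}\label{eq:gain}
 \E\log\|\bm z_k\|_2^2\ge\ell_1-C,\qquad h(\bm z_k\mid v_k)\ge\ell_1-C.
\end{equation}

\emph{Proof of~\eqref{eq:f2}.} Lagrange's identity reads
\[
 \|\bm z_1\|_2^2\,d_k^2=\sum_{i<l}|z_{1,i}z_{k,l}-z_{1,l}z_{k,i}|^2 .
\]
The rows $\bm z_1$ and $\bm z_k$ are independent and $l\ge2$ in every term, so the right side has mean at most $Ce^{\ell_1+\ell_2}$. By Jensen's inequality, $\E\log\|\bm z_1\|_2^2+\E\log d_k^2\le\ell_1+\ell_2+C$. Now subtract the first bound in~\eqref{eq:gain}.

\emph{Proof of~\eqref{eq:f3}.} We have $h(\bm z_k)=h(\bm z_k\mid v_k)+I(v_k;\bm z_k)$. By~\eqref{eq:gain}, it remains to show that $I(v_k;\bm z_k)\ge\frac12\ell_2-C$, which is trivial if $\sigma_2=0$. Otherwise, $\bm z_k$ determines the function
\[
 F=\frac{\sigma_2}{\sigma_1}z_{k,1}\,p_2-z_{k,2}\,p_1=\sigma_2P+R,
\]
where
\[
 P=\alpha_k\big[p_1(v_k)\,p_2-p_2(v_k)\,p_1\big],\qquad
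 R=\frac{\sigma_2}{\sigma_1}n_{k,1}\,p_2-n_{k,2}\,p_1 .
\]
Clearly $P(v_k)=0$, and $\E\|P\|+\E\|R\|\le C$ because $\sigma_2\le\sigma_1$. The slope is $P'(v_k)=\alpha_k\omega(v_k)$, with the Wronskian $\omega=p_1p_2'-p_2p_1'\in\cE$.

We bound $\omega$ from below as in~\cite{Xiong}. If $\omega\equiv0$, then $p_2/p_1$ is constant on an interval. This makes $\bm q_2$ a multiple of $\bm q_1$, which is impossible. Thus $\|\omega\|$ is a positive continuous function on the compact set of orthonormal pairs $(\bm q_1,\bm q_2)$, and $\|\omega\|\ge c$. Lemma~\ref{lem:log}(a) now gives $\E\log|P'(v_k)|\ge-C$, and Lemma~\ref{lem:root} with $s=\sigma_2$ gives the required bound.
\end{IEEEproof}

\subsection{Proof of Proposition~\ref{prop:conv}}\label{app:conv}
\begin{IEEEproof}
Put $\beta=1+KT\rho$, $L=\log\beta>1$, and $L_i=\E\ell_i$, where the mean is over the input. The power constraint and Jensen's inequality give
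\[
 0\le L_2\le L_1\le L,\qquad \E\|\bm z_k\|_2^2\le C\beta .
\]
Every vector whose entropy appears below has finite second moment and contains an independent standard Gaussian summand, so these entropies are finite. The rows of $\bm Z$ are independent given $\bm X$. Averaging~\eqref{eq:f3} over the input therefore gives
\begin{equation}\label{eq:cond}
 h(\bm Z\mid\bm X)\ge KL_1+\tfrac K2L_2-C.
\end{equation}

Next, choose an orthonormal basis of $\C^T$ that depends measurably on $\bm z_1$ and begins with $\bm z_1/\|\bm z_1\|_2$. For $k\ge2$, let $(z_k^\parallel,\bm z_k^\perp)\in\C\times\C^{T-1}$ be the coordinates of $\bm z_k$ in this basis. Then $|z_k^\parallel|\le\|\bm z_k\|_2$ and $\|\bm z_k^\perp\|_2=d_k$. Given $\bm z_1$, the change of basis is unitary, so
\[
 h(\bm Z)\le h(\bm z_1)+\sum_{k=2}^Kh(\bm z_k\mid\bm z_1)
 \le h(\bm z_1)+\sum_{k=2}^K\big[h(z_k^\parallel)+h(\bm z_k^\perp)\big].
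\]
Apply Lemma~\ref{lem:gamma} to these $2K-1$ vectors, and bound their logarithmic moments by averaging~\eqref{eq:f1} and~\eqref{eq:f2} over the input. For $0<\epsilon\le1$, with $C$ independent of $\epsilon$, we obtain
\begin{equation}\label{eq:out}
 h(\bm Z)\le(T-\epsilon)L_1+(K-1)\big[(1-\epsilon)L_1+(T-1-\epsilon)L_2\big]
 +(2K-1)\Big(\epsilon L+\log\frac1\epsilon\Big)+C.
\end{equation}

Let $\kappa=D_\star-(T-1)$. Then $\kappa=0$ for $K=1$, while for $T\ge K\ge2$,
\[
 \kappa=(K-1)(T-1)-\tfrac K2=(K-1)(T-2)+\tfrac{K-2}2\ge0.
\]
Substitute~\eqref{eq:cond} and~\eqref{eq:out} in~\eqref{eq:dp}, dropping the nonpositive term $-L_2/2$ when $K=1$. After rearranging,
\begin{equation}\label{eq:final}
 I(\bm X;\bm Y)\le D_\star L-(T-1-K\epsilon)(L-L_1)-\big(\kappa-(K-1)\epsilon\big)(L-L_2)+(2K-1)\log\frac1\epsilon+C.
\end{equation}

First take $\epsilon=1/L$. Since $0\le L-L_i\le L$, the two terms containing $L-L_i$ contribute at most $2K-1$. As $L\le\log\rho+C$, this proves the general bound.

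Finally, suppose that $K=T\le2$ does not hold. Then either $K=1$ and $T\ge2$, or $K\ge2$ and $T\ge3$. In both cases $T-1\ge1$ and $\kappa\ge K-1$. With $\epsilon=1/K$, the two terms containing $L-L_i$ in~\eqref{eq:final} contribute at most zero, and $I(\bm X;\bm Y)\le D_\star\log\rho+C$.
\end{IEEEproof}

\begin{thebibliography}{10}
\bibitem{ZhengTse}
L.~Zheng and D.~N.~C. Tse, ``Communication on the Grassmann manifold: A geometric approach to the noncoherent multiple-antenna channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~48, no.~2, pp.~359--383, 2002.

\bibitem{NgoMIMO}
K.-H. Ngo, S.~Yang, and M.~Guillaud, ``The optimal DoF for the noncoherent MIMO channel with generic block fading,'' arXiv:2009.11556, 2020.

\bibitem{Xiong}
Y.~Xiong, W.~Zhao, F.~Liu, S.~Jin, and J.~Zhang, ``Exact degrees of freedom of spatially sparse MIMO channels without prior CSI,'' arXiv:2609.07926, 2026.

\bibitem{LapidothMoser}
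A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, pp.~2426--2467, 2003.

\bibitem{NgoMAC}
K.-H. Ngo, S.~Yang, and M.~Guillaud, ``The optimal DoF region for the two-user non-coherent SIMO multiple-access channel,'' arXiv:1806.04102, 2018.

\bibitem{BarberAgakov}
D.~Barber and F.~Agakov, ``The IM algorithm: A variational approach to information maximization,'' in \emph{Advances in Neural Information Processing Systems 16}, 2003.

\bibitem{Pisarenko}
V.~F. Pisarenko, ``The retrieval of harmonics from a covariance function,'' \emph{Geophys. J. Roy. Astron. Soc.}, vol.~33, no.~3, pp.~347--366, 1973.

\bibitem{Schmidt}
R.~O. Schmidt, ``Multiple emitter location and signal parameter estimation,'' \emph{IEEE Trans. Antennas Propag.}, vol.~34, no.~3, pp.~276--280, 1986.

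\bibitem{Koliander}
G.~Koliander, E.~Riegler, G.~Durisi, V.~I. Morgenshtern, and F.~Hlawatsch, ``A lower bound on the noncoherent capacity pre-log for the MIMO channel with temporally correlated fading,'' arXiv:1302.2481, 2013.

\bibitem{Garnett}
J.~B. Garnett, \emph{Bounded Analytic Functions}, rev. 1st~ed. New York: Springer, 2007.
\end{thebibliography}

\end{document}
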